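\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.75cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{rem}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\SL}{\operatorname{SL}(2,\mathbf C)}
\newcommand{\SU}{\operatorname{SU}(2)}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\hyp}{\mathbf H^3}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}

\title{Uniform asymptotics of Reidemeister torsion\\ for hyperbolic $3$-manifolds of finite volume}
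\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menal-Ferrer and Porti proved that the Reidemeister torsion of a fixed hyperbolic $3$-manifold $M$ of finite volume, in the $n$-dimensional holomorphic representation of $\SL$, has logarithm asymptotic to $-n^2\Vol M/4\pi$. We prove a version with absolute constants, valid for all such manifolds, all spin structures, and all irreducible representations of the real Lie group $\SL$ that are not self-conjugate. One inequality needs no hypothesis on $M$. The other holds as long as the systole is not exponentially small in the weight, and this threshold is optimal. For cusped manifolds and self-conjugate representations, which have no spectral gap, we prove the volume formula after a twist. The twist may be any point of an algebraic curve of representations through the holonomy, outside a set of Hausdorff dimension zero.
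\end{abstract}

\section{Introduction}

Let $M$ be a connected, oriented, complete hyperbolic $3$-manifold of finite volume, closed or not. A spin structure on $M$ amounts to a lift $\rho\colon\pi_1M\to\SL$ of the holonomy. Put $V_a=\operatorname{Sym}^{a-1}\C^2$. The finite-dimensional irreducible representations of the real Lie group $\SL$ are
\[
V_{a,b}=V_a\otimes\overline{V_b},\qquad a,b\geq1,
\]
and $\pi_1M$ acts on them through $\rho$. Complex conjugation exchanges $a$ and $b$, so we assume $a\geq b$. We set
\[
t_{a,b}=\frac{b(3a^2-b^2)}{12\pi}\ \geq\ \frac{a^2b}{6\pi}.
\]
Up to sign, this is the $L^2$-torsion per unit volume computed in \cite{BV}.

We write $\tau(M;V_{a,b})$ for the \emph{modulus} of the Reidemeister torsion. If $M$ has cusps, it depends on bases of cohomology. For $b=1$, Menal-Ferrer and Porti \cite{MP2} obtain such bases from one curve in each cusp. We take a shortest curve, and extend their construction to all $a>b$ in Section~\ref{sec:def}. Their main theorem, which for closed manifolds is due to M\"uller \cite{Mu2}, is equivalent to
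\begin{equation}\label{eq:MP}
\lim_{n\to\infty}\frac{\log\tau(M;V_{n,1})}{n^2}=-\frac{\Vol M}{4\pi}.
\end{equation}
For even $n$ they require the spin structure to be \emph{acyclic}, meaning that each cusp contains a curve of trace $-2$.

This has been refined in several ways for a fixed manifold. Park \cite{Pa} found an exact formula behind \eqref{eq:MP}. B\'enard, Dubois, Heusener and Porti \cite{BDHP} allowed twists by unitary characters. M\"uller and Rochon \cite{MR}, building on \cite{MuP}, treated fixed $b$ and $a\to\infty$ with $a+b$ even, using Eisenstein bases, with error $O(a\log a)$. For closed manifolds, other rays of weights are covered by Bismut, Ma and Zhang \cite{BMZ}.

A second line of work fixes the representation and lets the manifolds converge to $\hyp$. See \cite{BV,ABB} for closed manifolds with systole bounded below, and \cite{Ra,PR} for congruence manifolds with restrictions on the cusp shapes.

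Our main result lets the manifold and the representation vary together. Let $\sys M$ be the length of a shortest closed geodesic.

\begin{thmA}
There is an absolute constant $C$ such that, for every $M$, every spin structure and all $a>b\geq1$,
\[
-C\,ab\Big(1+\log^+\frac1{\sys M}\Big)\ \leq\ \frac{\log\tau(M;V_{a,b})}{\Vol M}+t_{a,b}\ \leq\ C\,ab .
\]
\end{thmA}

Hence $\log\tau(M;V_{a,b})\sim-t_{a,b}\Vol M$ along every sequence of manifolds and weights $a>b$ with $a\to\infty$ and $\sys M\geq e^{-o(a)}$. Moreover, once $n$ exceeds an absolute constant, a single torsion bounds the volume of every manifold:
\[
\Vol M\leq\frac{4\pi+C/n}{n^2}\,\log\frac1{\tau(M;V_{n,1})}.
\]

\begin{rem}
For $b=1$ both inequalities of Theorem A are optimal up to the value of $C$. In particular, $o(a)$ cannot be replaced by $sa$ for any $s>0$. See Section~\ref{sec:sharp}.
\end{rem}

Theorem A comes from a finer estimate which isolates the short geodesics. Let $\gamma$ be a prime closed geodesic such that $\rho(\gamma)$ has eigenvalues $e^{\pm\lambda/2}$, with $\ell(\gamma)=\Re\lambda>0$. Put
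\[
\cZ(\gamma)=-2\sum_{m=\frac{a+1}2}^{\infty}\ \sum_{n=-\frac{b-1}2}^{\frac{b-1}2}\log\big|1-e^{-m\lambda-n\bar\lambda}\big|,
\]
where both indices advance in steps of one.

\begin{thmB}
There are absolute constants $l_1,C>0$ such that, for every $M$, every spin structure and all $a>b\geq1$,
\[
\Big|\log\tau(M;V_{a,b})+t_{a,b}\Vol M-\sum_{\ell(\gamma)<l_1}\cZ(\gamma)\Big|\leq C\,b\log(2b)\Vol M .
\]
The sum is over unoriented prime geodesics. The factor $\log(2b)$ can be omitted if $a-b\geq2$.
\end{thmB}

For fixed $M$ the sum is bounded independently of $a$ and $b$. So the case $b=1$ contains \eqref{eq:MP}, for every spin structure. The proof also gives a limit theorem for fixed weights, with no condition on the cusp shapes. Let $M_{\leq R}$ be the set of points that lie on an essential loop of length at most $R$.

\begin{coro}
Suppose that $\Vol (M_i)_{\leq R}=o(\Vol M_i)$ for every $R$, and that the sum of $\log^+(1/\ell(\gamma))$ over the prime geodesics of $M_i$ is $o(\Vol M_i)$. Then $\log\tau(M_i;V_{a,b})/\Vol M_i\to-t_{a,b}$ for all $a>b$.
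\end{coro}

There remain the self-conjugate representations $V_{a,a}$. Their Laplacian has no spectral gap, and for this reason the usual methods do not apply to them; see the introduction of \cite{PR}. We reach them after a generic twist.

\begin{thmC}
Let $M$ have cusps, and let $\rho$ come from an acyclic spin structure. Let $Y\subset\operatorname{Hom}(\pi_1M,\SL)$ be an irreducible algebraic curve through $\rho$. For all $\sigma\in Y$ outside a set of Hausdorff dimension zero, $V_{a,a}\otimes\sigma$ is acyclic for large $a$, and
\[
\log\tau(M;V_{a,a}\otimes\sigma)=-2\,t_{a,a}\Vol M+O_\sigma(a^2\log a),\qquad t_{a,a}=\frac{a^3}{6\pi}.
\]
\end{thmC}

Acyclic spin structures always exist \cite[\S3]{MP2}. If $M$ has one cusp, $Y$ can be chosen to cover all but finitely many points of the component of the character variety that contains $\rho$. For the figure-eight knot this component contains a circle of $\SU$ characters \cite{Kl}. So the formula holds for almost all of these unitary twists, which have no spectral gap either.

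We do \emph{not} prove the formula for $V_{a,a}$ without a twist. The untwisted estimate of Theorem B is in fact false for $a=b=1$; see Section~\ref{sec:sharp}.

As in \cite{MP2}, we approximate $M$ by closed Dehn fillings. The idea of completing the contribution of a core geodesic to a modular function is Park's \cite{Pa}. Three further ingredients are needed. First, we twist the fillings by characters close to $1$. This makes them acyclic on the boundary and removes the condition on the spin structure (Section~\ref{sec:Dehn}).

Second, for $a-b\leq2$ the relevant sum over geodesics lies outside its range of absolute convergence. We prove square-root cancellation in it, in the spirit of Sarnak and Wakayama \cite{SW}, with constants that do not depend on the manifold (Section~\ref{sec:sums}). Theorems A and B follow in Section~\ref{sec:asym}.

Third, the torsion of $V_{a,a}\otimes\sigma$ is a rational function of $\sigma$ of degree $O(a^2)$, whereas the main term has order $a^3$. This allows us to transport its value from $\sigma=\rho$, where it is given by the case $a-b=1$ of Theorem B (Section~\ref{sec:self}).

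\section{The representations and their torsion}\label{sec:def}

In this section we define the torsion for $a>b$. Until Section~\ref{sec:self} we use the notation
\[
k=\frac{a+b}2\geq\frac32,\qquad \mu=\frac{a-b}2\geq\frac12,\qquad W=V_{a,b}\otimes\chi,
\]
where $\chi$ is a unitary character of $\pi_1M$.

\subsection{The Laplacian}

We recall some standard facts; see \cite{Kn} and \cite[\S2]{Mu2}. Let $E_\kappa$ be the bundle over $M$ associated with the representation of $\SU$ of dimension $2\kappa+1$, tensored with $\chi$. Put $E_{-1/2}=0$. Normalize the Casimir operator $\Omega$ so that $-\Omega$ is the Laplacian on functions, and put $A_j=-\Omega+j^2-1$.

On the unitary principal series $\pi_{j,\nu}$, where $j\in\frac12\Z$ and $\nu\in\R$, we have $-\Omega=1+\nu^2-j^2$. This representation contains the type $\kappa$ exactly when $\kappa-|j|$ is a nonnegative integer. On all other irreducible unitary representations $-\Omega\geq0$. Therefore $A_k\geq0$ on $E_\kappa$ for $\kappa\leq k$.

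With its canonical metric, the bundle of $W$-valued forms is a sum of bundles $E_\kappa$ with $\kappa\leq k$. By Kuga's lemma its Hodge Laplacian is
\begin{equation}\label{eq:Kuga}
\Delta=A_k+\mu^2=A_\mu+k^2,\qquad\text{so that }\Delta\geq\mu^2 .
\end{equation}
In particular $W$ is acyclic if $M$ is closed.

We also use the theorem of Andreotti and Vesentini, as in \cite{MP1}. If a flat bundle with a Hermitian metric over a complete manifold satisfies $\|(d+d^*)\omega\|\geq c\|\omega\|$ for some $c>0$ and all compactly supported forms, then every smooth closed $L^2$ form is exact.

\subsection{Cohomology of the cusps}

Let $T$ be the torus of a cusp. After a conjugation,
\[
\rho(\gamma)=\varepsilon(\gamma)\exp\big(z(\gamma)X\big),\qquad \varepsilon(\gamma)=\pm1,\qquad X=\begin{pmatrix}0&1\\0&0\end{pmatrix}\qquad(\gamma\in\pi_1T),
\]
and $1$ is a shortest nonzero vector of the lattice $\Lambda=z(\pi_1T)$. Then $\gamma$ acts on $W$ by
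\[
\xi(\gamma)\exp\big(z(\gamma)P+\overline{z(\gamma)}Q\big),\qquad \xi=\chi\,\varepsilon^{a+b},
\]
where $P$ and $Q$ are the actions of $X$ on the two factors. If $\xi\neq1$, then $T$ is acyclic. If $\xi=1$, we call $T$ \emph{singular}.

Suppose that $T=\C/\Lambda$ is singular. Multiplication by $\exp(zP+\bar zQ)$ turns constant $W$-valued forms on $\C$ into equivariant forms. In these terms the differential is
\begin{equation}\label{eq:Koszul}
dv=Pv\,dz+Qv\,d\bar z,\qquad d(v\,dz+v'\,d\bar z)=(Pv'-Qv)\,dz\wedge d\bar z .
\end{equation}
Integration identifies this complex with the cochain complex of the cell structure of $T$ with four cells. Indeed, apart from a linear change of coordinates, it only involves factors $(e^S-1)/S$, with $S$ a combination of $P$ and $Q$. The same holds for any commuting $P,Q$ with small eigenvalues.

Let $e$ be the product of the two lowest weight vectors. The vectors $P^iQ^je$, for $0\leq i<a$ and $0\leq j<b$, form a basis of $W$. We write $v_{i,j}$ for the coordinates of $v$ in it. By the K\"unneth formula, $H^1(T;W)$ has basis $Q^{b-1}e\,dz$, $P^{a-1}e\,d\bar z$, and $H^2(T;W)$ has basis $e\,dz\wedge d\bar z$. Define linear forms on these groups by
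\[
f_T^1(v\,dz+v'\,d\bar z)=v_{0,b-1},\qquad f_T^2(v\,dz\wedge d\bar z)=v_{0,0}\int_Tdz\wedge d\bar z .
\]

\begin{proposition}\label{prop:basis}
Let $r$ be the number of singular tori. For $q=1,2$, the forms $f_T^q$ give an isomorphism $H^q(M;W)\to\C^r$. The other cohomology groups vanish.
\end{proposition}

\begin{proof}
We follow the argument of \cite[\S4]{MP2}. At height $h$ in the cusp, the form $P^{a-1}e\,d\bar z$ has norm proportional to $h^{1-\mu}$. The volume density is $h^{-3}$ and $\mu>0$, so this form is $L^2$. A class killed by all the $f_T^1$ therefore has an $L^2$ representative, and it vanishes by \eqref{eq:Kuga}.

By the Borel density theorem, $W$ is irreducible. Hence $H^0(M;W)=0$ and $H^3(\overline M,\partial\overline M;W)=0$, where $\overline M$ is the usual compactification. Thus $H^2(M;W)\to\C^r$ is onto and $H^3(M;W)=0$. The Euler characteristic is zero, so $r\leq\dim H^2=\dim H^1\leq r$.
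\end{proof}

\begin{definition}
The number $\tau(M;W)$ is the modulus of the torsion of $C^*(\overline M;W)$ with respect to the bases given by Proposition~\ref{prop:basis}. Our convention is that a complex $\C\xrightarrow{\,c\,}\C$ in degrees $q,q+1$ has torsion $|c|^{(-1)^q}$.
\end{definition}

Rescaling $e$ changes both bases by the same factor, so it does not change $\tau$. If $b=1$ and $\chi=1$, then $f^1_T$ and $f^2_T$ are the pairings with $w\otimes\theta$ and $w\otimes T$, for an invariant vector $w$ and the curve $\theta$ with $z(\theta)=1$. So we recover the torsion of \cite{MP2}.

\section{Approximation by twisted Dehn fillings}\label{sec:Dehn}

Here we express $\tau(M;W)$ as a limit of torsions of closed manifolds, corrected by terms attached to the core geodesics.

\subsection{The Green function of a torus}

For a lattice $\Lambda\subset\C$, let $G_\Lambda$ be the unique function on $\C/\Lambda$ with mean zero whose Euclidean Laplacian is $2\pi(\delta_0-1/\mathrm{area})$. It is even, and $G_{c\Lambda}(c\zeta)=G_\Lambda(\zeta)$ for $c\in\C^*$. Put
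\[
G^0_\Lambda=\lim_{\zeta\to0}\big(G_\Lambda(\zeta)-\log|\zeta|\big).
\]

Let $\fg$ be the even function on $\C/2\pi i\Z$ that equals $\log|1-e^{-\zeta}|$ for $\Re\zeta\geq0$. If $\Lambda=\langle2\pi i,\lambda\rangle$ and $\ell=\Re\lambda>0$, then
\begin{equation}\label{eq:Green}
G_\Lambda(\zeta)=\sum_{j\in\Z}\fg(\zeta+j\lambda)-\frac\ell2B_2\big(\{\Re\zeta/\ell\}\big),\qquad B_2(x)=x^2-x+\tfrac16 .
\end{equation}
This classical formula holds because both sides have the same Laplacian and the same mean.

Let $\delta$ be the length of a shortest nonzero vector of $\Lambda$, and put $y(\Lambda)=\mathrm{area}/\delta^2\geq\sqrt3/2$. Rescale that vector to $2\pi i$, so that $\ell=2\pi y(\Lambda)$. Then \eqref{eq:Green} gives, with an absolute constant,
\begin{equation}\label{eq:Gbound}
G_\Lambda(\zeta)=\log\min\big(1,\operatorname{dist}(\zeta,\Lambda)/\delta\big)+O\big(y(\Lambda)\big).
\end{equation}

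For a cusp torus $T=\C/\Lambda$, the number $y=y(\Lambda)$ is its area. Let $\zeta_\xi\in\C/\Lambda$ be the point such that $\xi(\gamma)=\exp\big(2\pi i\Im(\bar\zeta_\xi z(\gamma))/y\big)$. It is zero exactly when $T$ is singular. We define
\[
C_T=\begin{cases}
b\,\big(G^0_\Lambda+\log(y/\pi)\big)-\log 2y&\text{if $T$ is singular,}\\
b\,G_\Lambda(\zeta_\xi)&\text{otherwise.}
\end{cases}
\]

\subsection{The contribution of one geodesic}

Put $I_a=\{-\frac{a-1}2,\dots,\frac{a-1}2\}$. Below, $m$ runs over $I_a+\Z$. Suppose that $\rho(\gamma)$ has eigenvalues $e^{\pm\lambda/2}$, with $\lambda=\ell+i\vartheta$ and $\ell>0$. Set
\[
w(\gamma)=\frac{e^{-\mu\ell}\cos k\vartheta-e^{-k\ell}\cos\mu\vartheta}{4|\sinh(\lambda/2)|^2}
=\Re\sum_{m>a/2}\ \sum_{n\in I_b}e^{-m\lambda-n\bar\lambda}.
\]
For $\gamma$ prime, write $\chi(\gamma)=e^{i\phi}$ and $\zeta_{mn}=m\lambda+n\bar\lambda+i\phi$, and define
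\[
\cZ(\gamma)=\sum_{j\neq0}\frac{\chi(\gamma^j)\,w(\gamma^j)}{|j|}=-\sum_{n\in I_b}\ \sum_{|m|>a/2}\fg(\zeta_{mn}).
\]
For $\chi=1$ this is the quantity of the introduction.

Let $\Lambda_\gamma=\langle2\pi i,\lambda\rangle$, and let $\zeta_n$ be the common class of the $\zeta_{mn}$ modulo $\Lambda_\gamma$. By \eqref{eq:Green},
\begin{equation}\label{eq:Zgamma}
\cZ(\gamma)=\sum_{n\in I_b}\Big(\sum_{m\in I_a}\fg(\zeta_{mn})-G_{\Lambda_\gamma}(\zeta_n)\Big)+O(b\ell),
\end{equation}
where a bracket is read as a limit if $\zeta_n=0$. The eigenvalues of $W(\gamma)$ are the $e^{\zeta_{mn}}$ with $m\in I_a$ and $n\in I_b$. If none of them is $1$, it follows that
\begin{equation}\label{eq:core}
\log|\det(1-W(\gamma))|-\cZ(\gamma)=\sum_{n\in I_b}G_{\Lambda_\gamma}(\zeta_n)+O(a^2b\,\ell).
\end{equation}

\subsection{The fillings}\label{sec:fill}

In this subsection $M$ and $W$ are fixed. The kernel of $H_1(\partial\overline M;\R)\to H_1(M;\R)$ is Lagrangian. So we can choose a basis $\alpha,\beta$ of each $\pi_1T$ such that the classes $\alpha$ of the different cusps are linearly independent in $H_1(M;\R)$.

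Let $M_p$ be obtained by filling every cusp along $\beta_p=p\alpha+\beta$. By Thurston's theorem \cite{Th}, $M_p$ is hyperbolic for large $p$, and $\Vol M_p\to\Vol M$. Its holonomy lifts to representations $\rho_p$ of $\pi_1M$ that converge to $\rho$. The core $\gamma_T$ of the solid torus is a geodesic homotopic to $\alpha$.

Commuting elements of $\mathfrak{sl}(2,\C)$ are proportional. Taking logarithms, we get on $\pi_1T$
\[
\rho_p=\varepsilon\exp(z_pX_p),\qquad z_p\to z,\quad X_p\to X .
\]
Let $\pm u/2$ be the eigenvalues of $X_p$, with $\Re(uz_p(\alpha))>0$. The Dehn filling equation reads $uz_p(\beta_p)=\pm2\pi i$. Hence
\[
|u|\asymp p^{-1},\qquad \Lambda_{\gamma_T}=u\Lambda_p,\qquad\ell(\gamma_T)\asymp p^{-2},
\]
where $\Lambda_p=z_p(\pi_1T)$. We write $y_p$ for the area of $\C/\Lambda_p$.

Since $\rho_p(\beta_p)=\pm1$, there is a class $\omega_p\in H^1(M;\R)$ with $2\pi b\leq\omega_p(\beta_p)<2\pi(b+1)$ at each cusp, such that
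\[
W_p=(V_{a,b}\circ\rho_p)\otimes\chi e^{i\omega_p}
\]
is trivial on every $\beta_p$. By the choice of the classes $\alpha$, we can take $\omega_p=O(1/p)$. Then $W_p\to W$.

The representation $\rho_p$ differs by a sign character from any lift of the holonomy defined on $\pi_1M_p$. So $W_p$ is a representation of $\pi_1M_p$ of the kind considered in Section~\ref{sec:def}. The products $\chi(\gamma)w(\gamma)$ are not affected by moving that sign character from one factor to the other.

\begin{proposition}\label{prop:limit}
As $p\to\infty$,
\[
\log\tau(M_p;W_p)-\sum_T\cZ(\gamma_T)\longrightarrow\log\tau(M;W)+\sum_TC_T .
\]
\end{proposition}

\begin{proof}
On $\pi_1T$ write $i\omega_p=cz_p-\bar c\bar z_p$. Then $c=O(|u|)$, and evaluation on $\beta_p$ gives $|c|\geq b|u|/2$. We have $W_p=\xi\exp(z_pP_p+\bar z_pQ_p)$, with $P_p\to P$ and $Q_p\to Q$. Here $P_p$ acts on the first factor with eigenvalues $mu+c$, $m\in I_a$, and $Q_p$ acts on the second with eigenvalues $n\bar u-\bar c$, $n\in I_b$.

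Let $-D_P$ and $-D_Q$ be the constant terms of their characteristic polynomials on these factors. Then $D_P=O(|u|^a)$ and $|D_Q|\geq(|u|/2)^b$. As $a>b$,
\[
D_P/D_Q\to0 .
\]
For large $p$, every torus $T$ is acyclic for $W_p$. If $T$ is singular, this is because $Q_p$ is invertible. Hence the cores are acyclic too, and so is $M$. The Mayer--Vietoris formula \cite{Mi} gives
\begin{equation}\label{eq:MV}
\tau(M_p;W_p)=\tau(M;W_p)\prod_T|\det(1-W_p(\gamma_T))| .
\end{equation}

We first study $\tau(M;W_p)$. On a singular torus, use the complex \eqref{eq:Koszul} for $P_p,Q_p,z_p$, and take coordinates in the basis $P_p^iQ_p^je$. Then $(P_pv)_{0,j}=D_Pv_{a-1,j}$ and $(Q_pv)_{i,0}=D_Qv_{i,b-1}$. Put
\[
f^1_p(v\,dz_p+v'\,d\bar z_p)=v_{0,b-1}-\frac{D_P}{D_Q}v'_{a-1,0},\qquad
f^2_p(v\,dz_p\wedge d\bar z_p)=v_{0,0}\int_Tdz_p\wedge d\bar z_p .
\]
By \eqref{eq:Koszul}, $f^1_p\circ d=0$ and $f_p^2\circ d=\pm2iy_pD_Q\,f_p^1$. So we obtain a chain map from $C^*(\overline M;W_p)$ to a sum of complexes $\C\to\C$ in degrees $1,2$, one for each singular torus.

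As $p\to\infty$, this map converges to a map that induces the isomorphisms of Proposition~\ref{prop:basis}. It is therefore surjective for large $p$, and its kernel converges to an acyclic complex. The torsion of an acyclic complex is continuous, so multiplicativity yields
\begin{equation}\label{eq:degen}
\tau(M;W_p)\prod_{T\text{ singular}}2y_p|D_Q|\longrightarrow\tau(M;W).
\end{equation}

We now turn to the cores. Write $\xi=\exp(c_0z_p-\bar c_0\bar z_p)$, with $y_p\bar c_0/\pi\to\zeta_\xi$, and with $c_0=0$ if $T$ is singular. The character of $\pi_1T$ on the eigenvector of weight $(m,n)$ is $e^\varphi$, where
\[
\varphi=c'z_p+c''\bar z_p,\qquad c''=n\bar u-\bar c-\bar c_0 .
\]
We have $\varphi(\beta_p)\in2\pi i\Z$, $\varphi(\alpha)\equiv\zeta_{mn}$ modulo $2\pi i$, and
\[
\varphi(\alpha)z_p(\beta_p)-\varphi(\beta_p)z_p(\alpha)=\pm2iy_pc''.
\]
Multiplying by $u/2\pi i$ gives $\zeta_n\equiv\pm uy_pc''/\pi$ modulo $u\Lambda_p$. Thus
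\[
\sum_{n\in I_b}G_{\Lambda_{\gamma_T}}(\zeta_n)=\sum_{n\in I_b}G_{\Lambda_p}\Big(\frac{y_p}\pi(n\bar u-\bar c-\bar c_0)\Big).
\]
This equals $C_T+\log(2y_p|D_Q|)+o(1)$ if $T$ is singular, and $C_T+o(1)$ otherwise. The proposition follows from \eqref{eq:core}, \eqref{eq:MV} and \eqref{eq:degen}.
\end{proof}

\section{Sums over the complex-length spectrum}\label{sec:sums}

This section bounds the sum of the terms $w(\gamma)$ over all closed geodesics. All constants $c,C$ in it are absolute.

\subsection{Short geodesics}

Fix a Margulis constant $l_0\leq1$. A prime geodesic $\gamma$ of length $\ell<l_0$ is the core of a tube of the $l_0$-thin part. If this tube has radius $r_\gamma$, its volume is $\pi\ell\sinh^2r_\gamma$.

Put $s_j=|\sinh(j\lambda/2)|$. At distance $r$ from the axis, the displacement $d_j$ of $\gamma^j$ satisfies
\begin{equation}\label{eq:disp}
\sinh^2\frac{d_j}2=\sinh^2\frac{j\ell}2+s_j^2\sinh^2r,\qquad\text{hence}\qquad\sinh\frac{d_j}2\leq s_j\cosh r\leq\cosh\frac{d_j}2 .
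\end{equation}
On the boundary of the tube $d_j\geq l_0$, so $s_j\geq c/\cosh r_\gamma$ for all $j\neq0$. The shortest vector of $\Lambda_\gamma$ has length $\delta$ with $\ell\leq\delta\leq C\sqrt\ell$. We can therefore fix $l_1>0$ such that $\ell\leq2l_1$ implies
\[
\ell<l_0,\qquad c/\cosh r_\gamma\leq\delta\leq1,\qquad r_\gamma\geq1 .
\]

Let $\cS$ be a set of unoriented prime geodesics which contains all those of length $<l_1/2$ and none of length $>2l_1$. The tubes and cusps of the thin part are disjoint, and a cusp has volume $c\,y(\Lambda)$. Hence
\begin{equation}\label{eq:thin}
\#\cS+\sum_{\gamma\in\cS}\big(y(\Lambda_\gamma)+\ell(\gamma)\cosh^2r_\gamma\big)+\sum_Ty(\Lambda)\leq C\Vol M_{\leq1}.
\end{equation}

\begin{lemma}\label{lem:short}
If $\chi=1$ and $\gamma\in\cS$, then
\[
-Cb\big(a\log(1/\ell)+y(\Lambda_\gamma)\big)\leq\cZ(\gamma)\leq Cb\big(a+y(\Lambda_\gamma)\big).
\]
\end{lemma}

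\begin{proof}
We bound each bracket in \eqref{eq:Zgamma}. Write $y=y(\Lambda_\gamma)$ and $\|\zeta\|=\operatorname{dist}(\zeta,2\pi i\Z)$. Then $\fg(\zeta)=\log\min(1,\|\zeta\|)+O(1)$.

For fixed $n$, at most one $m\in I_a+\Z$ has $\|\zeta_{mn}\|<\delta/4$. All the other terms satisfy $\log\ell-C\leq\fg(\zeta_{mn})\leq\log2$. If there is no such $m$, then $G_{\Lambda_\gamma}(\zeta_n)=O(y)$ by \eqref{eq:Gbound}. If there is one and it lies in $I_a$, then $\fg(\zeta_{mn})-G_{\Lambda_\gamma}(\zeta_n)=\log\delta+O(y)$.

Suppose finally that there is one and $|m|>a/2$. Then $\|\zeta_{mn}\|\geq|m+n|\ell\geq\ell$. Also $\zeta_{mn}=(m-n)\lambda+2n\ell$, and $\|(m-n)\lambda\|\geq\delta/2$ because $2(m-n)$ is a nonzero integer. Hence $b\ell\geq\delta/4$. By \eqref{eq:Gbound}, $|G_{\Lambda_\gamma}(\zeta_n)|\leq\log4b+Cy$.
\end{proof}

\subsection{Long geodesics}

We call a loxodromic conjugacy class \emph{long} if it is not a multiple of an element of $\cS$. We write $\ell_0(\gamma)$ for the length of the underlying prime geodesic.

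\begin{lemma}\label{lem:count}
There are at most $Ce^{2R}\Vol M_{\leq R+1}$ long classes of length at most $R$.
\end{lemma}

\begin{proof}
The geodesic of such a class is not contained in the $(l_1/2)$-thin part. Take the ball of radius $l_1/8$ about one of its points outside that part. Each point of this ball has injectivity radius at least $l_1/8$, and is the base of a loop in the given class of length at most $R+1$. By a packing argument, such a point is the base of at most $Ce^{2R}$ homotopy classes of loops of length at most $R+1$. Now integrate over $M_{\leq R+1}$.
\end{proof}

Let $g$ be an even function, with Fourier transform $\hat g(\nu)=\int g(x)e^{i\nu x}dx$. Put
\[
\|g\|=\sup_{\nu\in\R}(1+\nu^2)^3|\hat g(\nu)|,\qquad
H_j(g)=\sum_{[\gamma]}\ell_0(\gamma)\chi(\gamma)\frac{\cos j\vartheta}{4|\sinh(\lambda/2)|^2}\,g(\ell),
\]
where the sum is over all loxodromic classes. Let $H_j^{\rm long}(g)$ be the part of this sum that comes from long classes.

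For closed $M$ and $j\geq1/2$, the Selberg trace formula (see \cite{BO,Mu2}) reads
\begin{equation}\label{eq:trace}
\operatorname{Tr}\hat g(\sqrt{A_j})\big|_{E_j}-\operatorname{Tr}\hat g(\sqrt{A_j})\big|_{E_{j-1}}
=\frac{\Vol M}\pi\big(j^2g(0)-g''(0)\big)+2H_j(g).
\end{equation}
Here $g$ is a Gaussian, or is smooth with compact support. Each term of $2H_j(g)$ is the orbital integral, over the corresponding class, of the difference of the traces of the two kernels.

\begin{proposition}\label{prop:cancel}
Let $M$ be closed and $R\geq1$. If $g$ is smooth, even and supported in $[-R,R]$, then
\[
|H_k^{\rm long}(g)|\leq Ck^2R^3\,\|g\|\Vol M .
\]
\end{proposition}

\begin{proof}
Let $\kappa\in\{k,k-1\}$. Let $\phi_g$ be the trace of the convolution kernel of $\hat g(\sqrt{A_k})$ on the bundle of type $\kappa$ over $\hyp$. It is a function on $\SL$, and the Plancherel formula gives
\[
\phi_g(x)=\frac1{4\pi^2}\sum_{j=-\kappa}^{\kappa}\int_\R\hat g\big(\sqrt{\nu^2+k^2-j^2}\big)\,\varphi_{j,\nu}(x)\,(\nu^2+j^2)\,d\nu .
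\]
Here $\varphi_{j,\nu}(x)$ is the trace of the block of type $\kappa$ of $\pi_{j,\nu}(x)$, divided by $2\kappa+1$.

In the compact picture, the squared moduli of an orthonormal basis of this type add up to the constant $2\kappa+1$. By Cauchy--Schwarz, $|\varphi_{j,\nu}(x)|$ is then bounded by the spherical function $d/\sinh d$, where $d$ is the distance by which $x$ moves the origin. Since $k^2-j^2\geq(k-|j|)^2$,
\begin{equation}\label{eq:kernel}
|\phi_g(x)|\leq Ck^2\|g\|\sum_j\big(1+k^2-j^2\big)^{-3/2}\frac d{\sinh d}\leq Ck^2\|g\|\frac d{\sinh d}.
\end{equation}
By finite propagation speed, $\phi_g(x)=0$ for $d>R$.

The pointwise trace of $\hat g(\sqrt{A_k})$ on $E_\kappa$ is $K_g(x)=\sum_\gamma\chi(\gamma)\phi_g(x^{-1}\gamma x)$. Fix an even function $g_*$, supported in $(-l_1/2,l_1/2)$, with $\hat g_*\asymp(1+\nu^2)^{-3}$. To obtain it, multiply the inverse transform of $(1+\nu^2)^{-3}$ by a positive definite bump function. Since $A_k\geq0$, the eigenfunction expansion gives
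\begin{equation}\label{eq:positive}
|K_g(x)|\leq C\|g\|\,K_{g_*}(x).
\end{equation}

From the tube of each $\gamma\in\cS$, remove the points at distance less than $r_\gamma-R$ from the core. Call the rest of the manifold $M'$. If an element of $\pi_1M$ moves a lift of a removed point by at most $R$, then it preserves the lifted tube, so it is not long. Consequently, when $\int_{M'}K_g$ is unfolded, each long class contributes its whole orbital integral.

By \eqref{eq:kernel}, the other classes contribute at most $Ck^2\|g\|(\Vol M+J)$, where
\[
J=\sum_{\gamma\in\cS}\ \sum_{j\neq0}\ \int_{\{r\geq r_\gamma-R,\ d_j\leq R\}}\frac{d_j}{\sinh d_j},
\]
the integrals being taken in $\hyp/\langle\gamma\rangle$. No long class contributes to $K_{g_*}$. So \eqref{eq:positive} gives the same bound for $\int_{M'}K_g$ itself. Taking the difference of the two values of $\kappa$, we find
\[
|H_k^{\rm long}(g)|\leq Ck^2\|g\|(\Vol M+J).
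\]

It remains to bound $J$. By \eqref{eq:disp}, the volume has density $\pi\ell\sinh(d_j)/2s_j^2$ in the variable $d_j$. So the $j$-th integral is at most $\ell R^2/s_j^2$. Put $s=1/\cosh r_\gamma$. Again by \eqref{eq:disp}, this integral vanishes unless
\[
cs\leq s_j\leq e^{3R/2}s .
\]
The points $j\lambda$ are $cs$-separated in $\C/2\pi i\Z$. For $x\geq cs$, at most $C(x/s)^2$ of them have $s_j\leq x$. Summing over the $O(R)$ dyadic ranges of $s_j$ bounds the contribution of $\gamma$ by $CR^3\ell\cosh^2r_\gamma$. By \eqref{eq:thin}, $J\leq CR^3\Vol M$.
\end{proof}

Fix a smooth function $\psi\geq0$, supported in $(-1,1)$, whose integer translates add up to $1$. For integers $R\geq0$ put
\[
Z_R=\sum_{[\gamma]\text{ long}}\frac{\ell_0(\gamma)}{\ell(\gamma)}\,\chi(\gamma)\,w(\gamma)\,\psi(\ell(\gamma)-R).
\]

\begin{lemma}\label{lem:ZR}
For every $M$,
\begin{equation}\label{eq:trivial}
|Z_R|\leq Ce^{(1-\mu)\max(R-1,0)}\Vol M_{\leq R+2}.
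\end{equation}
If $M$ is closed, then also
\begin{equation}\label{eq:decay}
|Z_R|\leq Ck^2(R+1)^2e^{-R/2}\Vol M .
\end{equation}
\end{lemma}

\begin{proof}
Long classes satisfy $|w(\gamma)|\leq Ce^{-(\mu+1)\ell}$, so \eqref{eq:trivial} follows from Lemma~\ref{lem:count}. It implies \eqref{eq:decay} if $\mu\geq3/2$ or $R\leq1$.

In the remaining cases, the term $e^{-k\ell}\cos\mu\vartheta$ of $w$ is bounded in the same way, because $k\geq3/2$. The other term contributes $H_k^{\rm long}(g)$, with $g(x)=\psi(|x|-R)e^{-\mu|x|}/|x|$. The support of $g$ has measure at most $4$, so $\|g\|\leq C\|g\|_{C^6}\leq Ce^{-R/2}/R$. Now apply Proposition~\ref{prop:cancel}.
\end{proof}

\section{Asymptotic behaviour}\label{sec:asym}

We derive Theorems A and B from the following exact formula. For $b=1$, $a\geq4$, $\chi=1$ and an acyclic spin structure, it is Park's formula \cite{Pa}.

\begin{theorem}\label{thm:exact}
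Let $M$ have finite volume, let $a>b$, and let $\chi$ be a unitary character. Take $\cS=\{\gamma:\ell(\gamma)<l_1\}$. Then \eqref{eq:decay} holds, and
\[
\log\tau(M;W)=-t_{a,b}\Vol M-\sum_TC_T+\sum_{\gamma\in\cS}\cZ(\gamma)+\sum_{R\geq0}Z_R .
\]
\end{theorem}

\subsection{The closed case}

For closed $M$ we prove the formula for every set $\cS$ allowed in Section~\ref{sec:sums}. By M\"uller's theorem \cite{Mu1}, the Reidemeister torsion of an acyclic unimodular representation equals its analytic torsion. Thus
\[
\log\tau(M;W)=\frac12\int_0^\infty\sum_q(-1)^qq\operatorname{Tr}e^{-t\Delta_q}\,\frac{dt}t,
\]
with zeta regularization at $t=0$.

On a rotation of angle $\vartheta$, the virtual representation $\sum_q(-1)^qq\,\Lambda^q\C^3\otimes V_{a,b}$ of $\SU$ has character
\[
-4\sin\frac{a\vartheta}2\sin\frac{b\vartheta}2=2\cos k\vartheta-2\cos\mu\vartheta .
\]
So it corresponds to $(E_k-E_{k-1})-(E_\mu-E_{\mu-1})$. Let $\Theta_j(t)$ be the value of \eqref{eq:trace} for $g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. By \eqref{eq:Kuga},
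\[
\log\tau(M;W)=\frac12\int_0^\infty\big(e^{-t\mu^2}\Theta_k(t)-e^{-tk^2}\Theta_\mu(t)\big)\frac{dt}t .
\]
The identity terms contribute
\[
\frac{\Vol M}{2\pi}\Big(-k^2\mu+\frac{\mu^3}3+\mu^2k-\frac{k^3}3\Big)=-t_{a,b}\Vol M .
\]
Since $\int_0^\infty e^{-t\mu^2}g_t(\ell)\,dt/t=e^{-\mu\ell}/\ell$, a loxodromic class contributes $\chi(\gamma)w(\gamma)\ell_0/\ell$.

We must justify the exchange of sum and integral. For the multiples of elements of $\cS$, and for all of $\Theta_\mu$, the convergence is absolute. Split $H_k^{\rm long}(g_t)$ by means of the partition of unity. For $R\geq2$ we have
\[
\|\psi(|\cdot|-R)g_t\|\leq Ct^{-1/2}e^{-(R-1)^2/8t}.
\]
By Proposition~\ref{prop:cancel}, the modulus of the $R$-th piece has integral $O(R^3e^{-cR})$ against $e^{-t\mu^2}dt/t$. Each piece is a finite sum, so Fubini's theorem applies. \qed

\subsection{The cusped case}

Let $M_p$ and $W_p$ be as in Section~\ref{sec:fill}. We use two facts proved in \cite[\S6]{MP2}, both valid for large $p$.
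\begin{enumerate}
\item The cores are the only prime geodesics of $M_p$ shorter than $\frac12\sys M$.
\item If $0<x<x'$ are not lengths of closed geodesics of $M$, the inclusion $M\subset M_p$ induces a bijection between the prime geodesics with length in $(x,x')$.
\end{enumerate}
Let $\cS_p$ consist of the cores and the images of the elements of $\cS$. For large $p$, this is an allowed set for $M_p$.

Since $\rho_p\to\rho$ and $\omega_p\to0$, we have $Z_R(M_p)\to Z_R(M)$ for each $R$. The terms $\cZ(\gamma)$, $\gamma\in\cS$, converge as well. The bound \eqref{eq:decay} is uniform in $p$. Hence it holds for $M$, and $\sum_RZ_R(M_p)\to\sum_RZ_R(M)$. Theorem~\ref{thm:exact} now follows from the closed case and Proposition~\ref{prop:limit}. \qed

\subsection{The uniform estimates}

From now on $\chi=1$.

\begin{proof}[Proof of Theorem B]
If $T$ is not singular, then $\zeta_\xi$ has order two, so it lies at distance at least $1/2$ from $\Lambda$. In all cases \eqref{eq:Gbound} gives $|C_T|\leq Cb\,y(\Lambda)$. By \eqref{eq:thin},
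\[
\sum_T|C_T|\leq Cb\Vol M_{\leq1}.
\]
It remains to bound $\Sigma=\sum_R|Z_R|/\Vol M$. If $\mu\geq3/2$, then $\Sigma\leq C$ by \eqref{eq:trivial}. Otherwise $k\leq b+1$. If $\mu=1$, then
\[
\Sigma\leq C\sum_R\min\big(1,\,k^2(R+1)^2e^{-R/2}\big)\leq C\log2k\leq Cb .
\]
If $\mu=1/2$, use \eqref{eq:trivial} as long as $e^{R/2}\leq k\log2k$, and \eqref{eq:decay} afterwards. This gives $\Sigma\leq Ck\log2k\leq Cb\log2b$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Insert Lemma~\ref{lem:short} in Theorem B, and use \eqref{eq:thin}.
\end{proof}

\begin{proof}[Proof of the Corollary]
By Lemma~\ref{lem:short} and \eqref{eq:thin}, the cusps and the short geodesics contribute $o(\Vol M_i)$ to the formula of Theorem~\ref{thm:exact}. By \eqref{eq:trivial}, so does each $Z_R$. The bound \eqref{eq:decay} allows us to sum over $R$.
\end{proof}

\subsection{Optimality}\label{sec:sharp}

Let $M$ have one cusp. Let $M_p$ be the filling along $p\alpha+\beta$, for any basis $\alpha,\beta$, and let $\gamma$ be its core. As in Section~\ref{sec:fill}, the complex length of $\gamma$ has a representative with $|\lambda|\asymp p^{-1}$, and $\sys M_p\asymp p^{-2}$. Moreover $G^0_{\Lambda_\gamma}=\log p+O(1)$.

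Let $a$ be odd and $b=1$. For $p\geq Ca$, formula \eqref{eq:Zgamma} gives
\[
\cZ(\gamma)=\sum_{0<|m|<a/2}\fg(m\lambda)-G^0_{\Lambda_\gamma}+O(1)=-a\log p+O(a\log 2a).
\]
Take $p=\lfloor e^{sa}\rfloor$ with $s>0$. By Theorem B,
\[
\frac{\log\tau(M_p;V_{a,1})}{a^2}\longrightarrow-\frac{\Vol M}{4\pi}-s,
\]
although $\Vol M_p\to\Vol M$. So the lower bound in Theorem A and the threshold $e^{-o(a)}$ are optimal.

For even $a$, it is shown in \cite[\S5]{MP2} that $2^a\tau(M;V_{a,1})$ is a limit of torsions of Dehn fillings of $M$. Since $\log\tau(M;V_{a,1})=-t_{a,1}\Vol M+O(1)$, the upper bound in Theorem A is optimal too.

Finally, let $M$ be a knot complement in $S^3$, with longitude $\alpha$ and meridian $\beta$. Then $M_p$ is a homology sphere, so its torsion with trivial coefficients and integral bases is $1$. For $a=b=1$, however, $\cZ(\gamma)=-\log p+O(1)$. Thus Theorem B fails in that case.

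\section{Self-conjugate representations}\label{sec:self}

In this last section we prove Theorem C. Let $\overline Y$ be the smooth compact model of $Y$, with a fixed Riemannian distance. We choose a point of $\overline Y$ above $\rho$ and still call it $\rho$. Constants may now depend on $M$ and $Y$, but not on $a\geq2$.

By the Clebsch--Gordan formula,
\begin{equation}\label{eq:CG}
V_{a,a}\otimes\rho=V_{a+1,a}\oplus\overline{V_{a,a-1}} .
\end{equation}
Since the spin structure is acyclic, no torus is singular for either summand.

\subsection{Acyclicity near the holonomy}

\begin{proposition}\label{prop:free}
There is $c>0$ such that $V_{a,a}\otimes\sigma$ is acyclic whenever $\operatorname{dist}(\sigma,\rho)\leq ca^{-2}$.
\end{proposition}

\begin{proof}
Let $h\geq1$ be a smooth function on $M$ that equals the height far out in each cusp. Let $D=d+d^*$ for the bundle \eqref{eq:CG}. By \eqref{eq:Kuga}, $\|D\omega\|\geq\frac12\|\omega\|$ for compactly supported forms. We claim that
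\begin{equation}\label{eq:Hardy}
\|h\omega\|\leq Ca\,\|D\omega\| .
\end{equation}

In a cusp, use an orthonormal frame that is invariant under the upper triangular matrices with positive diagonal. In this frame $D$ differs by an endomorphism of norm $O(a)$ from the operator $d+d^*$ of a sum of copies of the flat line bundle $\varepsilon$. As $\varepsilon\neq1$, the Laplacian of this line bundle on the torus at height $h$ is at least $ch^2$. The Weitzenb\"ock formula and a fixed cut-off function give $\|h\omega\|\leq C\|D\omega\|+Ca\|\omega\|$. This proves \eqref{eq:Hardy}.

Now let $\operatorname{dist}(\sigma,\rho)=\varrho^2$ be small. On $\pi_1T$, the logarithms of $\varepsilon\sigma$ commute, and on a basis they are $O(\varrho^2)$-close to $zX$. So they have a common eigenvector $(1,O(\varrho))$. Hence
\[
\sigma=\varepsilon\,U\exp(L)U^{-1},\qquad U=1+O(\varrho),\qquad L=zX+O(\varrho),
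\]
where $L$ is a real-linear map on $\C$ with commuting, upper triangular values. The function $F=U\exp(L)\exp(-zX)$ is an isomorphism from the bundle of $\rho$ to that of $\sigma$ over the cusp.

Cover the compact part of $M$ by finitely many balls, and take $F=1$ on a fixed lift of each. These local isomorphisms differ by $O(\varrho)$ on the overlaps. A fixed partition of unity therefore glues them to a global isomorphism $F$. Through $F$, the flat connection of $\sigma$ is that of $\rho$ plus $B=F^{-1}dF$.

On the compact part $B=O(\varrho)$. In a cusp, in the frame $\exp(zX)$, we have $B=dL-X\,dz$. This form is constant, upper triangular and of size $O(\varrho)$. At height $h$, a fixed upper triangular matrix has bounded norm, while $|dz|\asymp h$. Thus $|B|\leq C\varrho h$ everywhere.

Let $D_\sigma$ be the operator $d+d^*$ of $V_{a,a}\otimes\sigma$, with the metric transported by $F$. If $\varrho\leq c/a$, then \eqref{eq:Hardy} gives
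\[
\|D_\sigma\omega\|\geq\|D\omega\|-C\varrho\|h\omega\|\geq\tfrac12\|D\omega\|\geq\tfrac14\|\omega\| .
\]
So closed $L^2$ forms are exact. Each boundary torus is acyclic, since a curve with $\varepsilon=-1$ acts with all its eigenvalues near $-1$. Hence every cohomology class has a compactly supported representative, and it vanishes.
\end{proof}

\subsection{Proof of Theorem C}

Fix a cell structure on $\overline M$. The coboundary matrices of $V_{a,a}\otimes\sigma$ have size $O(a^2)$. Their entries are linear combinations of finitely many fixed meromorphic functions on $\overline Y$.

Choose minors whose alternating product $f_a$ computes the torsion near $\rho$. Let $\Sigma_a\subset\overline Y$ be the set of their zeros and poles. There are $O(a^2)$ of these, counted with multiplicity. At a point of $Y$ outside $\Sigma_a$ the complex is acyclic. By continuity, $|f_a(\sigma)|=\tau(M;V_{a,a}\otimes\sigma)$ at every point where the complex is acyclic.

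By Proposition~\ref{prop:free}, $f_a$ has no zero or pole within distance $ca^{-2}$ of $\rho$. By \eqref{eq:CG} and Theorem B,
\[
\log|f_a(\rho)|=-(t_{a+1,a}+t_{a,a-1})\Vol M+O(a\log a)=-2t_{a,a}\Vol M+O(a^2).
\]

Let $\mathcal G$ be the Green function of $\overline Y$, so that $\mathcal G(x,x')=\log\operatorname{dist}(x,x')+O(1)$. Then
\[
\log|f_a(\sigma)|-\log|f_a(\rho)|=\sum_x\operatorname{ord}_x(f_a)\big(\mathcal G(\sigma,x)-\mathcal G(\rho,x)\big).
\]
If $\operatorname{dist}(\sigma,\Sigma_a)\geq a^{-N}$ for some $N\geq1$, the right-hand side is $O(Na^2\log a)$. So the conclusion of Theorem C holds for $\sigma$ unless, for every $N$, there are infinitely many $a$ with $\operatorname{dist}(\sigma,\Sigma_a)<a^{-N}$.

For all $N$ and $a_0$, this exceptional set is covered by $O(a^2)$ discs of radius $a^{-N}$ for each $a\geq a_0$. Its Hausdorff dimension is therefore at most $3/N$ for every $N$, and hence zero. \qed

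\end{document}
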